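# Mutations of morphisms as a correspondence

Claude

*Autonomous unpublished manuscript*

**Contents**

1 - Introduction

2 - The case of Kronecker modules

3 - Abstract spaces in matrix form

4 - Proof of the isomorphism theorem

5 - Application to morphisms of type $(r,s)$

6 - Two counterexamples

## 1. Introduction

### 1.1. Quotients of spaces of morphisms

Let $\mathcal E=\bigoplus_{i\le r}\mathcal E_i\otimes M_i$ and $\mathcal F=\bigoplus_{l\le s}\mathcal F_l\otimes N_l$ be sums of simple coherent sheaves on a projective variety. Many sheaves occur as cokernels of elements of $W=\operatorname{Hom}(\mathcal E,\mathcal F)$, so one would like to divide $W$ by $G=\operatorname{Aut}(\mathcal E)\times \operatorname{Aut}(\mathcal F)$. This group usually has a unipotent radical. Drézet and Trautmann [5] nevertheless construct good projective quotients $W^{ss}/\!/G$ when the polarization satisfies certain inequalities.

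To reach other polarizations, Drézet [2] attaches to every *abstract space of morphisms* $(W,G)$ a second one, its *mutation* $(W',G')$. His main result is the isomorphism theorem [2, Theorems 6.5 and 6.6]. It gives, for explicit open subsets $W^0$ and $W'^0$, a bijection
$$W^0/G\ \simeq\ W'^0/G'$$
under which the quotients of invariant open subsets correspond. We give a shorter proof of this theorem.

### 1.2. The method

In [2] the mutation of a point $w$ is a point $z(w)$ that depends on choices. Three calculations follow: the effect of the choices, the value of $z(z(w))$, and the effect on $z(w)$ of each kind of generator of $G$ [2, Propositions 6.2–6.4]. The published version [3] keeps this construction and develops it within the theory of quasi-isomorphisms of [4].

Here all the choices form one variety $Z$, whose two projections
$$W^0\xleftarrow{\ \pi\ }Z\xrightarrow{\ \pi'\ }W'^0$$
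are exchanged by transposition. Up to one corner entry, the matrix $\pi(z)$ is the product of a column and a row. This shows at once that $\pi$ carries each fibre of $\pi'$ onto an orbit of a subgroup of $G$. It follows that the two orbit spaces are the same quotient of $Z$. There is no inverse to compute and no case-by-case check on generators.

The formulas for $\pi$ and $\pi'$ are Drézet's up to sign, and Lemma 4.2 is a form of his Proposition 6.2. The new points are the factorization and the fact that, by symmetry, this lemma suffices for the orbit comparison. Using a variety of exact sequences as a correspondence is a familiar way to treat reflection functors [1] and castling transforms [8]; see for instance [7]. The passage to quotients by local lifts follows [4, §2.2].

### 1.3. Scope of the results

Following [4], we call *quasi-good* a quotient that satisfies all the axioms of a good quotient except possibly affineness. Two assertions of [2] need correction, so we state exactly what is proved.

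- The bijection of orbits [2, Theorem 6.5] is proved for every field and all groups.
- The correspondence of quotients [2, Theorem 6.6] is proved for quasi-good quotients with no restriction. If affineness is included, the statement is **false** in general (§6.1). We prove that affineness is preserved when $H_R=0$, in the notation of [2], and under a degree condition.
- The comparison of semistable quotients [2, Theorem 7.5] is **false** in a boundary case (§6.2). With strict inequalities we prove it for quasi-good quotients, and for good quotients in the cases listed in Theorem 5.2. We do not decide affineness in the other cases.
- The existence theorem [2, Theorem 7.6] is recovered with good quotients in the usual sense. As in [2], it takes as input the existence theorem of [5].

The later version [3] also imposes supplementary conditions to transfer good quotients, and we claim no priority for our affineness criteria. No result of [2], [3] or [4] is used in the proofs.

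### 1.4. Outline

Chapter 2 shows the method in the classical case. Chapter 3 rewrites the definitions with block matrices. The isomorphism theorem is proved in §§4.1–4.2, and §4.3 deals with affineness. Chapter 5 treats polarizations, and Chapter 6 contains the counterexamples.

## 2. The case of Kronecker modules

Let $K,E,M$ be vector spaces with $\dim K+\dim M=\dim E$, and let a group $D$ act linearly on $E$. For Kronecker modules, $E=H^*\otimes M_1$ and $D=GL(M_1)$. The variety of exact sequences
$$0\longrightarrow K\xrightarrow{\ \iota\ }E\xrightarrow{\ f\ }M\longrightarrow 0$$
projects onto the surjections $f$ and onto the injections $\iota$. For fixed $\iota$, the map $f$ runs through one $GL(M)$-orbit. For fixed $f$, the map $\iota$ runs through one $GL(K)$-orbit. Hence
$$\{f\}/(GL(M)\times D)\ \simeq\ \{\iota\}/(GL(K)\times D).$$
The general proof has the same form.

## 3. Abstract spaces in matrix form

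### 3.1. Definition

Let $k$ be a field. We are given:

- finite-dimensional vector spaces $P,E,Q,C,M,K$, with $\dim K+\dim M=\dim E$;
- a linear map $\gamma:\operatorname{Hom}(P,Q)\to C$;
- subspaces $L\subset\operatorname{Hom}(P,E)$ and $R\subset\operatorname{Hom}(E,Q)$ such that $\gamma(RL)=0$;
- a group $D$ acting linearly on $P,E,Q,C$, preserving $L$ and $R$ and commuting with $\gamma$.

Put
$$W=\begin{pmatrix}\operatorname{Hom}(P,M)&\operatorname{Hom}(E,M)\\ C&\operatorname{Hom}(E,Q)/R\end{pmatrix},\qquad
W'=\begin{pmatrix}\operatorname{Hom}(P,E)/L&\operatorname{Hom}(K,E)\\ C&\operatorname{Hom}(K,Q)\end{pmatrix}.$$
We write their elements as
$$w=\begin{pmatrix}\phi&f\\ x&\bar u\end{pmatrix},\qquad w'=\begin{pmatrix}\bar\alpha&\iota\\ x'&\psi\end{pmatrix},$$
where a bar denotes a residue class. Let $W^0$ be the open set where $f$ is surjective, and $W'^0$ the open set where $\iota$ is injective.

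### 3.2. The groups

Block matrices are multiplied using representatives, and $\gamma$ is applied to every map $P\to Q$ that appears. The group $N$ of triples $(g,v,h)\in GL(M)\times\operatorname{Hom}(M,Q)\times L$ acts on $W$ by
$$w\longmapsto\begin{pmatrix}g&0\\ v&1\end{pmatrix}w\begin{pmatrix}1&0\\ h&1\end{pmatrix}.\tag{1}$$
The group $N'$ of triples $(g',v',h')\in GL(K)\times\operatorname{Hom}(P,K)\times R$ acts on $W'$ by
$$w'\longmapsto\begin{pmatrix}1&0\\ h'&1\end{pmatrix}w'\begin{pmatrix}1&0\\ v'&g'\end{pmatrix}.$$
These actions are well defined because $\gamma(RL)=0$. We let $D$ act trivially on $M$ and $K$, and put $G=N\rtimes D$ and $G'=N'\rtimes D$.

*Transposition* replaces $(P,E,Q,M,K,L,R)$ by $(Q^*,E^*,P^*,K^*,M^*,{}^tR,{}^tL)$ and keeps $C$, $\gamma$ and $D$. It exchanges $(W,W^0,N)$ and $(W',W'^0,N')$.

### 3.3. Comparison with Drézet's notation

Given an abstract space of morphisms $\Theta$ as in [2, §6.1], take
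$$P=X_1^*,\quad E=X_2^*,\quad Q=H_R,\quad C=X_3,\quad K=M'^*,$$
$$\gamma=\gamma_3,\quad L=\overline{\gamma_1}(H_L),\quad R=\ker\gamma_4,\quad D=G_0\times G_1^{op}\times G_2^{op}.$$
Since $\gamma_4$ is surjective, $X_4=\operatorname{Hom}(E,Q)/R$. The commutative square in Drézet's axioms says that $\gamma_2(\bar u\otimes h)=\gamma(uh)$, and in particular that $\gamma(RL)=0$. Thus $(W,G)$ is the total space of $\Theta$ with its group. The definition of the mutation in [2, §6.4] is the list of transposed data above, so its total space and group are $(W',G')$.

## 4. Proof of the isomorphism theorem

### 4.1. The correspondence

Let $Z$ be the variety of tuples $z=(f,\iota,\alpha,u,x,x')$, with $\alpha\in\operatorname{Hom}(P,E)$, $u\in\operatorname{Hom}(E,Q)$ and $x,x'\in C$, such that
$$0\to K\xrightarrow{\ \iota\ }E\xrightarrow{\ f\ }M\to0\ \text{ is exact},\qquad x+x'=\gamma(u\alpha).$$
Define $D$-equivariant maps $\pi:Z\to W^0$ and $\pi':Z\to W'^0$ by
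$$\pi(z)=\begin{pmatrix}f\alpha&f\\ x&\bar u\end{pmatrix},\qquad
\pi'(z)=\begin{pmatrix}\bar\alpha&\iota\\ x'&u\iota\end{pmatrix}.$$
Transposition exchanges $f$ with $\iota$, $\alpha$ with $u$, and $x$ with $x'$. It therefore exchanges $\pi$ and $\pi'$, and only half of each statement below needs proof.

**Lemma 4.1.** *The maps $\pi$ and $\pi'$ have sections in a Zariski neighbourhood of every point. In particular they are surjective.*

*Proof.* Lift $\bar u$ to $u$ by a fixed linear section. Choose a decomposition $E\simeq M\oplus K$ and write $f=(f_0\ \ f_1)$. On the open set where $f_0$ is invertible, take
$$\iota=\begin{pmatrix}-f_0^{-1}f_1\\ 1\end{pmatrix},\qquad \alpha=\begin{pmatrix}f_0^{-1}\phi\\ 0\end{pmatrix},\qquad x'=\gamma(u\alpha)-x.$$
The open sets obtained by partitioning a basis of $E$ cover $W^0$. $\square$

**Lemma 4.2.** *The map $\pi$ carries each fibre of $\pi'$ onto an $N$-orbit, and $\pi'$ carries each fibre of $\pi$ onto an $N'$-orbit.*

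*Proof.* We have
$$\pi(z)=\begin{pmatrix}f\\ u\end{pmatrix}\begin{pmatrix}\alpha&1\end{pmatrix}-\begin{pmatrix}0&0\\ x'&0\end{pmatrix}.\tag{2}$$
To fix $\pi'(z)$ is to fix $\iota$, $u\iota$, $\bar\alpha$ and $x'$. By exactness, the fibre of $\pi'$ through $z$ is therefore obtained by the substitutions
$$f\mapsto gf,\qquad u\mapsto u+vf,\qquad\alpha\mapsto\alpha+h,\qquad (g,v,h)\in N,$$
the entry $x$ being determined by the others. These substitutions multiply the column in (2) by the left factor of (1), and the row by the right factor. Both factors fix the last matrix of (2). So $\pi(z)$ is transformed exactly by (1). $\square$

### 4.2. Orbits and quotients

**Theorem 4.3.** *The rule $G\,\pi(z)\mapsto G'\,\pi'(z)$ defines a bijection $W^0/G\simeq W'^0/G'$.*

*Proof.* Let $\sim$ be the equivalence relation on $Z$ generated by the fibres of $\pi$, the fibres of $\pi'$ and the $D$-orbits. Since $\pi$ is surjective and $D$-equivariant, $Z/\!\sim$ is the quotient of $W^0$ by the relation generated by the $D$-orbits and the images of the fibres of $\pi'$. These images are the $N$-orbits, so $Z/\!\sim\ =W^0/G$. By symmetry, $Z/\!\sim\ =W'^0/G'$. $\square$

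This is the bijection of [2]. Indeed, for $w=\pi(z)$, Drézet's point $z(w,-u,\alpha)$ is $\pi'(z)$ with its second row negated, and this negation is the action of $-1\in G_0$.

From now on $D$ and its actions are algebraic. Varieties and morphisms are defined over $k$, and points are taken in an algebraic closure. An invariant surjective morphism $q:U\to Y$ is a *quasi-good quotient* if $\mathcal O_Y=(q_*\mathcal O_U)^G$, closed invariant subsets have closed images, and disjoint closed invariant subsets have disjoint images. It is a *good quotient* if it is also affine.

**Theorem 4.4.** *Let $U\subset W^0$ and $U'\subset W'^0$ be invariant subsets that correspond under Theorem 4.3.*

*1 - $U$ is open if and only if $U'$ is open.*

*2 - In that case, for every variety $Y$, the relation $q\pi=q'\pi'$ is a bijection between the invariant morphisms $q:U\to Y$ and $q':U'\to Y$.*

*3 - The morphism $q$ is a quasi-good quotient if and only if $q'$ is one.*

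*Proof.* Let $\sigma:V\to Z$ be a local section of $\pi'$. Then $U'\cap V=(\pi\sigma)^{-1}(U)$, which gives 1. By Theorem 4.3, an invariant morphism $q$ determines an invariant map of sets $q'$. On $U'\cap V$ this map equals $q\pi\sigma$, so it is a morphism. This gives 2.

For $Y_0\subset Y$ open, the sets $q^{-1}(Y_0)$ and $q'^{-1}(Y_0)$ correspond. Part 2, with target $\mathbb A^1$, identifies their rings of invariant functions as $\mathcal O(Y_0)$-algebras. By 1, the closed invariant subsets of $U$ and $U'$ correspond. This correspondence preserves disjointness and images in $Y$, which gives 3. $\square$

### 4.3. Affineness

It remains to see when $q'$ is affine. We use invariant hypersurfaces, as suggested in [4, §2.2], and transport their equations in the way relative invariants are transported in [8].

**Proposition 4.5.** *Suppose $M\ne0$. Let $F$ be a polynomial on $W$ such that $U=\{F\ne0\}$ is a $G$-invariant subset of $W^0$. Assume that (1) multiplies $F$ by $\det(g)^d$, with $d>0$. If $Q=0$, or if $F$ has degree $<d$ in the second row of $w$, then $U'$ is affine.*

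*Proof.* Fix bases. Let $\delta(z)$ be the determinant of $(\iota\ \ s):K\oplus M\to E$, where $s$ is any section of $f$. This is a unit on $Z$, and the substitution $(f,\iota)\mapsto(gf,\iota g')$ multiplies it by $\det(g')/\det(g)$.

By the proof of Lemma 4.2, $\delta^d\cdot(F\circ\pi)$ is constant on the fibres of $\pi'$. By Lemma 4.1 it equals $F'\circ\pi'$ for a regular function $F'$ on $W'^0$. The complement of $W'^0$ is empty or has codimension $\dim M+1\ge2$, so $F'$ is a polynomial on $W'$. We have $U'=W'^0\cap\{F'\neq0\}$, and it suffices to show that $F'$ vanishes outside $W'^0$.

The substitution $(\iota,\psi)\mapsto(\iota g',\psi g')$ multiplies $F'$ by $\det(g')^d$. Moreover $F'$ has degree $<d$ in $\psi$. This is clear if $Q=0$. Otherwise fix $f,\iota,\alpha,x'$ and a retraction $\rho$ of $\iota$, and take $u=\psi\rho$. The first row of $\pi(z)$ is then constant, and the second is an affine function of $\psi$.

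Now suppose that $\iota(e)=0$ with $e\neq 0$. Let $g'$ multiply $e$ by $t$ and fix a complement of $e$. Then $\iota g'=\iota$, and $\psi g'$ is an affine function of $t$. Hence $t^dF'(w')$ has degree $<d$ in $t$, and so $F'(w')=0$. $\square$

**Corollary 4.6.** *If $Q=0$ and $q$ is a good quotient, then so is $q'$. If $P=0$ and $q'$ is a good quotient, then so is $q$.*

*Proof.* By symmetry we may take $Q=0$. It suffices to show that $U'$ is affine whenever $U\subset W^0$ is a nonempty invariant affine open set. If $M=0$, then $W'^0$ is affine and $\pi'$ has a global section $\sigma$, so $U'=(\pi\sigma)^{-1}(U)$ is affine.

Let $M\neq0$. The complement of the affine open set $U$ in $W$ is a hypersurface $F=0$. The connected group $N$ preserves its components, so it multiplies $F$ by a character, necessarily of the form $\det(g)^d$. Take $g=t\cdot1$ and let $t\to0$. Since $F$ vanishes where $f=0$, we get $d>0$. Proposition 4.5 now applies. $\square$

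## 5. Application to morphisms of type $(r,s)$

### 5.1. Notation

Here $k=\mathbb C$. Let $H_{li}$, $A_{ji}$, $B_{ml}$ be finite-dimensional spaces playing the roles of $\operatorname{Hom}(\mathcal E_i,\mathcal F_l)$, $\operatorname{Hom}(\mathcal E_i,\mathcal E_j)$, $\operatorname{Hom}(\mathcal F_l,\mathcal F_m)$. As in [5, §2.1], they carry associative surjective compositions, and the induced maps $H_{li}^*\otimes A_{ji}\to H_{lj}^*$ and $H_{mi}^*\otimes B_{ml}\to H_{li}^*$ are surjective. Let $M_i$, $N_l$ have dimensions $m_i,n_l>0$. The product $G$ of the two groups of invertible triangular block matrices acts on
$$W=\bigoplus_{i\le r,\ l\le s}H_{li}\otimes\operatorname{Hom}(M_i,N_l).$$

A *polarization* consists of positive rationals $\lambda_i,\mu_l$ with $\sum\lambda_im_i=\sum\mu_ln_l=1$. The *weight* of a family of subspaces $M_i'\subset M_i$, $N_l'\subset N_l$ is
$$\sum\lambda_i\dim M_i'-\sum\mu_l\dim N'_l.$$
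A point of $W$ *preserves* the family if it maps each $H_{li}^*\otimes M_i'$ into $N_l'$. A point is *semistable* (resp. *stable*) if every family preserved by some point of its orbit, other than the zero and the total family, has weight $\le0$ (resp. $<0$).

Fix $p$ with $0\le p<r$, and put $M=N_1$,
$$P=\bigoplus_{i\le p}H_{1i}^*\otimes M_i,\qquad E=\bigoplus_{j>p}H_{1j}^*\otimes M_j,\qquad Q=\bigoplus_{l\ge2}B_{l1}\otimes N_l.$$
Assume $\dim E>n_1$. The remaining data of §3.1 are as follows.

- $C$ is the sum of the blocks of $W$ with $i\le p$ and $l\ge2$, and $\gamma$ is composition.
- $R$ is the kernel of the composition map from $\operatorname{Hom}(E,Q)$ onto the blocks with $i>p$ and $l\ge2$.
- $L$ is the image of $\bigoplus_{i\le p<j}A_{ji}\otimes\operatorname{Hom}(M_i,M_j)$ in $\operatorname{Hom}(P,E)$.
- $D\subset G$ consists of the elements that are block diagonal for the cuts after $i=p$ and after $l=1$, and are the identity on $N_1$.

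Associativity gives $\gamma(RL)=0$, and $G$ acts on $W$ through $N\rtimes D$.

The mutation $W'$ is the space $W'(p)$ of [2, §7.2]. Its sources are $M_1,\dots,M_p,K$ and its targets are $M_{p+1},\dots,M_r,N_2,\dots,N_s$. Up to a positive factor, the *associated polarization* gives them the respective coefficients
$$\lambda_i\ \ (i\le p),\quad\mu_1;\qquad \mu_1\dim H_{1j}-\lambda_j\ \ (j>p),\quad\mu_l\ \ (l\ge2).$$
As in [2], these are assumed positive. Finally put
$$a=\sum_{i\le p}\lambda_im_i,\qquad b=\sum_{l\ge2}\mu_ln_l.$$

### 5.2. Semistable points

The next proof is a symmetric form of the argument of [2, Proposition 7.1].

**Proposition 5.1.** *Suppose $\max(a,b)<\mu_1$. Then $W^{ss}\subset W^0$ and $W'^{ss}\subset W'^0$, and these two sets correspond under Theorem 4.3. So do the sets of stable points.*

*Proof.* Write families for $W$ as $(S,N_1')$ and families for $W'$ as $(S,K')$, where $S=(M'_1,\dots,M'_r,N'_2,\dots,N'_s)$. The common part $S$ defines subspaces $P_S,E_S,Q_S$ of $P,E,Q$. If $\theta(S)$ is the weight of $(S,0)$ for $W$, the two weights are
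$$\theta(S)-\mu_1\dim N_1'\qquad\text{and}\qquad\theta(S)-\mu_1(\dim E_S-\dim K').\tag{3}$$

Call a preserved family *tight* if $N_1'=f(E_S)$, respectively $K'=\iota^{-1}(E_S)$. A preserved family that is not tight can be replaced by a tight one of larger weight:

- For $w$, replace $N_1'$ by $f(E_S)$ and $M_1',\dots,M_p'$ by $0$. The weight grows by at least $\mu_1-a$.
- For $w'$, replace $K'$ by $\iota^{-1}(E_S)$ and $N_2',\dots,N_s'$ by $N_2,\dots,N_s$. The weight grows by at least $\mu_1-b$.

Applied to the total family for $w$ and to the zero family for $w'$, this proves the two inclusions. It also shows that only tight families need be tested.

The map $\gamma$ and the reductions modulo $L$ and $R$ do not affect the tensor factors $M_i$, $N_l$. So they send elements that preserve $S$ to elements that preserve $S$. Also, a class $\bar\alpha$ or $\bar u$ that preserves $S$ has a representative that does.

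Let $w\in W^0$ preserve $(S,f(E_S))$. Since $\phi(P_S)\subset f(E_S)$, we can lift $w$ to $z\in Z$ with $\alpha(P_S)\subset E_S$ and $u(E_S)\subset Q_S$. Then $x'=\gamma(u\alpha)-x$ preserves $S$, so $\pi'(z)$ preserves $(S,\iota^{-1}(E_S))$.

Conversely, let $w'\in W'^0$ preserve $(S,\iota^{-1}(E_S))$. Since $\psi(\iota^{-1}(E_S))\subset Q_S$, it has a lift $z$ with the same two properties, and $\pi(z)$ preserves $(S,f(E_S))$.

For these two families the weights (3) are equal, by exactness. Each family is zero or total exactly when $S$ is. $\square$

Say that a quotient $W^{ss}\to Y$ is *defined by semi-invariants* if $Y$ is covered by affine open sets whose inverse images have the form $\{F\ne0\}$. Here $F$ must be a $G$-semi-invariant polynomial whose character is $\prod\det_{N_l}^{\,n\mu_l}\prod\det_{M_i}^{-n\lambda_i}$ for some $n>0$.

**Theorem 5.2.** *Suppose $\max(a,b)<\mu_1$.*

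*1 - There is a quasi-good quotient $q:W^{ss}\to Y$ if and only if there is a quasi-good quotient $q':W'^{ss}\to Y$.*

*2 - If $q$ is good, so is $q'$, provided $s=1$ or $q$ is defined by semi-invariants.*

*3 - If $q'$ is good, so is $q$, provided $p=0$ or $q'$ is defined by semi-invariants.*

*Proof.* Part 1 follows from Proposition 5.1 and Theorem 4.4. The cases $s=1$ and $p=0$ are Corollary 4.6. A semi-invariant $F$ as above has $d=n\mu_1$ and has degree $nb<d$ in the second row, so Proposition 4.5 applies. For $q'$, transpose and use $a$ in place of $b$. $\square$

In this notation the hypothesis of [2, Theorem 7.5] reads $\max(a,b)\le\mu_1$ and $a-b<\mu_1$. It differs from ours only in cases of equality, and coincides with ours when $s=1$.

### 5.3. Morphisms of type $(2,1)$

Put $A=A_{21}$ and $h_i=\dim H_{1i}$. Let $\tau^*:H_{12}\otimes A\to H_{11}$ be the composition and $\tau:H_{11}^*\otimes A\to H_{12}^*$ the induced map. Define
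$$c(\tau,m)=\sup_V\frac{\operatorname{codim}\,(\tau\otimes I_{\mathbb C^m})(H_{11}^*\otimes V)}{\operatorname{codim}V},$$
where $V$ runs through the proper subspaces of $A\otimes\mathbb C^m$ that lie in no $A\otimes T$ with $T\subsetneq\mathbb C^m$. Define $c(\tau^*,m)$ in the same way.

The theorem of Drézet and Trautmann states that a good projective quotient $W^{ss}/\!/G$ exists if
$$\lambda_2>\lambda_1\dim A\qquad\text{and}\qquad n_1\lambda_2\ge c(\tau,m_2)\dim A.\tag{4}$$
This is the form quoted in [2, §3.5], and it is the first case of [2, Theorem 7.6]. In [5, Theorem 1.5.1] the last inequality is strict; starting from that form, the last inequality below becomes strict too. The second case of [2, Theorem 7.6] is the following.

**Theorem 5.3.** *A good projective quotient $W^{ss}/\!/G$ exists if $n_1\lambda_i<h_i$ for $i=1,2$, and*
$$\lambda_2\dim A-\lambda_1>\frac{h_2\dim A-h_1}{n_1},\qquad h_1-n_1\lambda_1\ge c(\tau^*,m_1)\dim A.$$

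*Proof.* Take $p=0$, so that $P=Q=0$ and $a=b=0$. The number $\kappa=\dim E-n_1=\sum(h_i-n_1\lambda_i)m_i$ is positive. By transposition,
$$W'=\operatorname{Hom}\big((H_{12}\otimes M_2^*)\oplus(H_{11}\otimes M_1^*),\ K^*\big).$$
This space is of type $(2,1)$, with $\tau$ and $\tau^*$ exchanged. Transposition preserves semistability, since passing to annihilators preserves weights. The normalized associated polarization is
$$\tilde\lambda_1=\frac{h_2-n_1\lambda_2}{\kappa},\qquad\tilde\lambda_2=\frac{h_1-n_1\lambda_1}{\kappa}.$$
The hypotheses say that it is positive and satisfies (4). So $W'^{ss}$ has a good projective quotient, and Theorem 5.2 gives one for $W^{ss}$. $\square$

## 6. Two counterexamples

### 6.1. Affineness is not always preserved

Take $P=C=0$, $E=\mathbb C^2$, $Q=M=K=\mathbb C$ and $L=R=0$, with $G_2=GL(E)$ and $G_0=G_1=\mathbb C^*$. Then $W$ is the space of $2\times2$ matrices with rows $f$ and $u$. The invertible matrices form an affine open orbit $U\subset W^0$, so $U$ has a good quotient, namely a point.

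The corresponding orbit is
$$U'=\{(\iota,\psi):\iota\ne0,\ \psi\ne0\}=(\mathbb C^2\smallsetminus\{0\})\times\mathbb C^*.$$
A good quotient of $U'$ would be a point, and $U'$ is not affine, so none exists. Thus "quasi-good" cannot be replaced by "good" in Theorem 4.4.

### 6.2. The boundary case $b=\mu_1$

Take $r=1$, $s=2$, $p=0$, $H_{11}=H_{21}=\mathbb C^4$, $B_{21}=\mathbb C$, and
$$(m_1,n_1,n_2)=(1,2,1),\qquad\lambda_1=1,\qquad\mu_1=\mu_2=\tfrac13.$$
Then $a=0$ and $b=\mu_1$, and the three coefficients of the associated polarization all equal $\frac13$. So the hypotheses of [2, Theorem 7.5] hold.

A point of $W$ is a $3\times4$ matrix with row blocks $f$ and $u$. It is semistable exactly when $f$ is surjective and $u+vf\neq0$ for all $v$, that is, when it has rank $3$. The row spaces of $f$ and of $w$ form a flag. The good quotient $W^{ss}/\!/G$ is the variety of these flags, which has dimension $5$.

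A point of $W'$ consists of five linear forms $\iota_1,\dots,\iota_4,\psi$ on $K=\mathbb C^2$, and $G'=GL(K)\times\mathbb C^*\times\mathbb C^*$ is reductive. By [6], $W'^{ss}/\!/G'$ is the Proj of the ring spanned by the $SL(K)$-invariants that have equal degrees in $\iota$ and in $\psi$. The $SL(K)$-invariants are generated by the $2\times2$ minors, so this ring is the polynomial ring in the four minors $\iota_i\wedge\psi$. Hence $W'^{ss}/\!/G'=\mathbb P^3$, and the two quotients are not isomorphic.
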